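\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\uL}{\underline{L}}
\newcommand{\oS}{\mathring{\Sigma}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}

\begin{document} \small
\title{The optimal stability radius and the Hofer norm of the braid types defined by a link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamiltonian isotopy of a surface whose endpoint permutes $k$ disjoint disks determines a braid type. For admissible links on the disk, G. Chen proved that this type is constant on Hofer balls of a small radius $\varepsilon/k$. We show that the optimal radius is the area of the smallest disk, with no condition on the areas and in every genus. We then compute F. Morabito's Hofer norm on braids. For disks of equal area $\lambda$, a nontrivial braid has norm $\lambda$ if it moves the disks along disjoint simple closed curves, and norm at least $2\lambda$ otherwise. The second value is exactly $2\lambda$ when the surface has area at least $(k+1)\lambda$, and on the disk this range cannot be enlarged. For arbitrary areas, we obtain an exact formula when the disks fill less than half of the surface.
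\end{abstract}

\section{Introduction and main results}

\paragraph{Preliminaries}
Let $\Sigma$ be a compact connected oriented surface, possibly with boundary, and let $\oS$ be its interior. Fix distinct points $\bx=(x_1,\dots,x_k)$ in $\oS$. By a \textbf{braid} we mean a family $\gamma$ of continuous paths $\gamma_i:[0,1]\to\oS$, called strands, which are pairwise distinct at each time and run from $x_i$ to $x_{\sigma(i)}$ for some permutation $\sigma$. The homotopy classes of braids are the \textbf{braid types}. They form the \textbf{braid group} $\mathcal{B}_k(\Sigma)$. We concatenate paths from left to right.

Give $\Sigma$ an area form $\omega$ of total area $A$. All Hamiltonian functions $H$ have compact support in $[0,1]\times\oS$. We write $\varphi_H^t$ for the flow of the vector field given by $\omega(X_{H_t},\cdot)=dH_t$, and $Ham(\Sigma,\omega)$ for the group of time-one maps. Put
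$$|H|_{(1,\infty)}:=\int_0^1(\max H_t-\min H_t)\,dt.$$
The \textbf{Hofer distance} $d_{Hofer}(\varphi,\varphi')$ is the infimum of $|H|_{(1,\infty)}$ over all $H$ with $\varphi_H^1=\varphi'\circ\varphi^{-1}$.

\paragraph{Main results}
M.R.R. Alves and M. Meiwes discovered that braids of periodic orbits persist under Hofer-small perturbations \cite{AM}. Their theorem has been extended in several directions \cite{K2,Hu,AMS,Gr}. We study the braids traced by invariant disks, which were considered by F. Morabito following an idea of F. Le Roux \cite{M}.

Let $B_1,\dots,B_k\subset\oS$ be disjoint smooth closed disks with $x_i\in\mathring B_i$, and let $\uL=\cup_i\partial B_i$. Write $\lambda_i$ for the area of $B_i$, and $\lambda_{\min}:=\min_i\lambda_i$. If $\Sigma$ is the disk $\mathbb{D}$ or the sphere $\mathbb{S}^2$, we assume $k\ge2$, since otherwise the braid group is trivial. An element of
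$$Ham_{\uL}(\Sigma,\omega):=\{\varphi\in Ham(\Sigma,\omega)\mid\varphi(\uL)=\uL\}$$
maps each $B_i$ to a disk $B_{\sigma(i)}$ of the same area. If $H$ generates it, we follow $\varphi_H^t(x_i)$ and then move to $x_{\sigma(i)}$ inside $B_{\sigma(i)}$. This defines a braid type $b(H,\uL)$. It lies in the subgroup $\mathcal{B}_{\uL}\subset\mathcal{B}_k(\Sigma)$ of braid types with $\lambda_{\sigma(i)}=\lambda_i$ for all $i$. Morabito's norm on this group is
$$|b|_{\uL}:=\inf\{|H|_{(1,\infty)}\mid\varphi_H^1(\uL)=\uL,\ b(H,\uL)=b\}.$$
If $\Sigma\ne\mathbb{S}^2$, then $Ham(\Sigma,\omega)$ is simply connected \cite[Section 7.2]{P}. In that case the braid type depends only on $\varphi=\varphi_H^1$, and we denote it by $b(\varphi,\uL)$.

G. Chen \cite{C} treats $\eta$-admissible links on $\mathbb{D}$. For these links, all the disks have the same area $\lambda$ and $A\le(k+1)\lambda$. Chen's theorem says that $b(\varphi,\uL)=b(\varphi',\uL)$ if $d_{Hofer}(\varphi,\varphi')<\varepsilon_{\uL}/k$. The radius supplied by the proof is at most $\lambda/(600k)$. Morabito and I. Trifa carry the theorem over to pre-monotone links on surfaces with boundary \cite[Theorem 5.1]{MT}. On the large scale, the norm is bounded below in terms of the linking number in \cite{M}. For four large disks of equal area on the sphere, L. Polterovich and E. Shelukhin bound the number of half twists separating two braids by a multiple of the Hofer distance \cite{PS}. These works use the link Floer homology of \cite{CHMSS} and conditions on the areas. Our first result removes the conditions and gives the best constant.

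\begin{thm}\label{thm1}
Let $\Sigma\neq\mathbb{S}^2$ and $\varphi,\varphi'\in Ham_{\uL}(\Sigma,\omega)$. If
$$d_{Hofer}(\varphi,\varphi')<\lambda_{\min},$$
then $b(\varphi,\uL)=b(\varphi',\uL)$. For every $\uL$ and every $\varphi$, the statement becomes false if $\lambda_{\min}$ is replaced by a larger number.
\end{thm}

We deduce this from an estimate for each individual braid type. It measures how much area has to pass through a single point of the surface.

\begin{definition}\label{def1}
Let $\gamma$ represent an element of $\mathcal{B}_{\uL}$. Call a strand \textbf{moving} if it is not constant. The \textbf{load} of $\gamma$ is the least $E\ge0$ such that:
\begin{enumerate}
\item $\lambda_i\le E$ for every moving strand $\gamma_i$;
\item $\lambda_i+\lambda_j\le E$ whenever $\gamma_i,\gamma_j$ are moving and $\gamma_i(t)=\gamma_j(t')$ for some $t,t'\in[0,1)$ with $(i,t)\ne(j,t')$. Here $i=j$ is allowed.
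\end{enumerate}
The load $w(b)$ of a braid type is the least load of its representatives. We call $b$ a \textbf{rotation} if it has a representative with no coincidence as in the second item, so that the moving strands close up to disjoint simple closed curves.
\end{definition}

Thus $w(b)$ is $0$, one of the $\lambda_i$, or one of the sums $\lambda_i+\lambda_j$. The next two theorems hold on every $\Sigma$, including the sphere.

\begin{thm}\label{thm2}
For every $b\in\mathcal{B}_{\uL}$ we have $|b|_{\uL}\ge w(b)$.
\end{thm}

\begin{thm}\label{thm3}
The equality $|b|_{\uL}=w(b)$ holds in each of the following cases:
\begin{enumerate}
\item $w(b)<2\lambda_{\min}$;
\item $A>2(\lambda_1+\dots+\lambda_k)$;
\item all the disks have the same area $\lambda$, and $A\ge(k+1)\lambda$.
\end{enumerate}
\end{thm}

In particular, the norm is known exactly below the level $2\lambda_{\min}$ for every link $\uL$. For equal areas the results take the following form.

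\begin{corollary}\label{cor}
Suppose that all the disks have area $\lambda$. Then every nontrivial rotation has norm $\lambda$, and every braid type which is not a rotation has norm at least $2\lambda$. If $A\ge(k+1)\lambda$, then
$$|b|_{\uL}=\begin{cases}0&\text{if } b=1,\\ \lambda&\text{if $b$ is a nontrivial rotation},\\ 2\lambda&\text{otherwise.}\end{cases}$$
For $\Sigma=\mathbb{D}$, this formula holds on the whole braid group if and only if $A\ge(k+1)\lambda$.
\end{corollary}

\begin{proof}
The right-hand side is $w(b)$, so Theorems \ref{thm2} and \ref{thm3} give everything except the necessity of $A\ge(k+1)\lambda$. If $\Sigma=\mathbb{D}$ and $A<(k+1)\lambda$, then $|b|_{\uL}$ is at least a positive constant times the absolute value of the exponent sum of $b$ \cite[Theorem 1.2]{M}. Hence the norm is unbounded.
\end{proof}

\begin{remark}
On the disk, let $\sigma_i$ be the Artin generators. For $k=2$, the nontrivial rotations are $\sigma_1^{\pm1}$ and $\sigma_1^{\pm2}$. In general, some power of a rotation is a product of Dehn twists along disjoint curves. Thus every pseudo-Anosov braid has norm at least $2\lambda$, and for $k=3$ the braid $\sigma_1\sigma_2^{-1}$ attains this bound for every $A$. We do not determine the values above $2\lambda$ which occur when $A<(k+1)\lambda$.
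\end{remark}

\begin{remark}
For $k=1$, the norm is the Hofer length spectrum of Le Roux and M. Khanevsky. In that case the lower bound $\lambda$, its sharpness for simple loops, and the upper bound $2\lambda$ for $A\ge2\lambda$ are in \cite{K1}. Corollary \ref{cor} adds the matching lower bound $2\lambda$ for every nontrivial class which contains no simple loop. Our constructions in Section \ref{sec4} extend those of \cite{K1}.
\end{remark}

The proof of Theorem \ref{thm2} takes place on the surface rather than on its symmetric product. We use Gromov's foliation by holomorphic spheres \cite{G}, stretched along the Hamiltonian flow. Each time a suitable leaf crosses the trajectory of a moving disk, it spends the whole area of that disk from its energy. Projecting the braid to the space of leaves then gives a representative of small load. Foliations by Floer cylinders were developed by B. Bramham \cite{Br} and D. Connery-Grigg \cite{CG}, and they are counterparts of P. Le Calvez's transverse foliations \cite{LC}. Disjoint Floer cylinders serve as braid isotopies in \cite{AM}. The threshold $2\lambda$ was suggested by the work of R. Hind and E. Opshtein on Lagrangian tori \cite{HO}.

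\section{Floer spheres}\label{sec2}

This section collects the analysis that we need. It is standard, and our reference is \cite{MS}. No nondegeneracy is assumed.

Let $H$ vanish for $t$ near $0$ and $1$. Regard it as periodic in $t\in S^1=\R/\Z$, and put $E:=|H|_{(1,\infty)}$. If $\Sigma$ is closed, let $\hS:=\Sigma$. Otherwise, embed $(\Sigma,\omega)$ in a closed symplectic surface $\hS$ of positive genus, and extend $H$ by zero. \emph{If $\Sigma=\mathbb{S}^2$, we assume that $E<A$.} Fix a compatible complex structure $J$ on $\hS$. In all cases, $\hS$ contains no nonconstant holomorphic sphere of area at most $E$.

For $R>0$, choose a smooth function $\chi_R:\R\to[0,1]$ which equals $1$ on $[-R,R]$, vanishes outside $[-R-1,R+1]$, and is monotone on the two remaining intervals. Identify $\mathbb{CP}^1$ with $(\R\times S^1)\cup\{\pm\infty\}$. Let $\M_R$ be the space of smooth null-homotopic maps $u:\mathbb{CP}^1\to\hS$ such that
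\begin{equation}\label{eq1}
\partial_su+J\big(\partial_tu-\chi_R(s)X_{H_t}(u)\big)=0 .
\end{equation}
We call them \textbf{Floer spheres}. Since $\int u^*\omega=0$, integration by parts gives
\begin{equation}\label{eq2}
\int|\partial_su|^2\,ds\,dt=-\int\chi_R'(s)H_t(u)\,ds\,dt\le E .
\end{equation}
This bound excludes bubbling. Hence each $\M_R$ is compact, and the first derivatives of Floer spheres on $\R\times S^1$ are bounded independently of $R$.

\begin{lemma}\label{lem1}
For every $z\in\mathbb{CP}^1$, the evaluation map $ev_z:\M_R\to\hS$, $u\mapsto u(z)$, is a diffeomorphism. The maps $g^R_z:=ev_z\circ ev_{-\infty}^{-1}$ depend smoothly on $z$ and preserve $\oS$.
\end{lemma}

\begin{proof}
The graphs of Floer spheres are holomorphic for an almost complex structure on $\mathbb{CP}^1\times\hS$ \cite[Section 8.1]{MS}. They represent the class $[\mathbb{CP}^1\times pt]$, whose square is zero. By positivity of intersections \cite[Theorem 2.6.3]{MS}, distinct graphs are disjoint. So $ev_z$ is injective.

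Let $\mathcal{N}$ be the space of pairs $(\tau,u)$, where $\tau\in[0,1]$ and $u$ is a Floer sphere for $\tau H$. It is compact by (\ref{eq2}), and it contains the constant maps at $\tau=0$. The linearized equation at $u$ is a real Cauchy--Riemann operator of index $2$ on a line bundle of degree $0$ over $\mathbb{CP}^1$. The zeros of a nonzero element of its kernel count positively, so there are none. Thus evaluation at $z$ embeds the kernel in $T_{u(z)}\hS$. It follows that the operator is onto and that this embedding is an isomorphism (compare \cite{HLS}). Therefore $(\tau,u)\mapsto(\tau,u(z))$ is a local diffeomorphism $\mathcal{N}\to[0,1]\times\hS$. Its image is open, closed and nonempty, so it is onto. Taking $\tau=1$ proves the first statement and the smooth dependence on $z$.

The constant maps at points of $\hS-\oS$ solve (\ref{eq1}). Hence $g_z^R$ fixes these points and preserves $\oS$.
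\end{proof}

\paragraph{Windows}
A \textbf{window} is a sequence $W=(R_n,s_n)$ with $R_n-|s_n|\to\infty$. Given $u_n\in\M_{R_n}$, a subsequence of the maps $u_n(s_n+s,t)$ converges in $C^\infty_{loc}$ to a map $v:\R\times S^1\to\hS$ with bounded derivatives such that
\begin{equation}\label{eq3}
\partial_sv+J\big(\partial_tv-X_{H_t}(v)\big)=0,\qquad\int|\partial_sv|^2\,ds\,dt\le E .
\end{equation}
We call any such $v$ a \textbf{limit of $W$}. If $|a_m|\to\infty$, then a subsequence of the translates $v(a_m+s,t)$ converges in $C^\infty_{loc}$ to a solution of zero energy, that is, to a $1$-periodic orbit of $H$.

Let $Y:=S^1\times\hS$ and $\omega_H:=\omega+dH\wedge dt$. This form is closed, and its kernel is spanned by $\partial_t+X_H$. For $v$ as above, define $\hat v:\R\times S^1\to Y$ by $\hat v(s,t)=(t,v(s,t))$. Then
\begin{equation}\label{eq4}
\hat v^*\omega_H=|\partial_sv|^2\,ds\wedge dt .
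\end{equation}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

Suppose for contradiction that $b(H,\uL)=b$ and $E:=|H|_{(1,\infty)}<w(b)$. Let $\sigma$ be the permutation of $b$, and write $\varphi^t=\varphi^t_H$. A point can be moved inside a disk with arbitrarily small energy. After doing so and reparametrizing time, we may assume that $\varphi^1(x_i)=x_{\sigma(i)}$ and that $H_t=0$ for $t$ near $0$ and $1$.

If $\Sigma=\mathbb{S}^2$, we must check that $E<A$. Order the areas so that $\lambda_1\ge\lambda_2\ge\cdots$. If $\lambda_1=\lambda_2$, then $w(b)\le2\lambda_2$. If $\lambda_1>\lambda_2$, then the first strand is a loop. It is contractible, so $b$ has a representative whose first strand is constant, and again $w(b)\le 2\lambda_2$. Since $2\lambda_2<A$, Section \ref{sec2} applies.

The main point is to choose the window well. Say that a set $S\subset\{1,\dots,k\}$ \textbf{rests} in a window $W=(R_n,s_n)$ if, for each $i\in S$, there are a $1$-periodic orbit $\zeta_i$ with $\zeta_i(0)\in B_i$ and spheres $u_n^i\in\M_{R_n}$ such that
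$$u_n^i(s_n+s,t)\longrightarrow\zeta_i(t)\quad\text{in }C^\infty_{loc}.$$
The empty set rests in every window. \emph{Among all such pairs $(S,W)$, fix one for which $S$ has the largest cardinality.}

Each $i\in S$ is fixed by $\sigma$, so the complement of $S$ is a union of cycles of $\sigma$. For each of these cycles $c$, define subsets of $Y$ by
$$V_c:=\{(t,\varphi^t(p))\mid t\in[0,1],\ p\in\cup_{i\in c}B_i\},\qquad\Gamma_c:=\{(t,\varphi^t(x_i))\mid t\in[0,1],\ i\in c\}.$$
The $V_c$ are disjoint solid tori with cores $\Gamma_c$. We coorient the cores by $\omega$. Let $V=\cup_cV_c$ and $\Gamma=\cup_c\Gamma_c$, and let $\lambda_c$ be the common area of the disks in $c$.

\begin{lemma}\label{lem2}
For every limit $v$ of $W$, the set $\hat v^{-1}(V)$ is compact.
\end{lemma}

\begin{proof}
The set $S$ rests in every subsequence of $W$. So we may assume that $u_n(s_n+s,t)\to v$ for some $u_n\in\M_{R_n}$. Suppose that $\hat v(a_m,t_m)\in V$ with $|a_m|\to\infty$. After passing to a subsequence, $v(a_m+s,t)$ converges to a $1$-periodic orbit $\zeta$. The graph of $\zeta$ meets the closed invariant set $V$. Hence $\zeta(0)\in B_l$ for some $l\notin S$.

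Choose an increasing sequence $n_m$ with the following two properties. First, $R_{n_m}-|s_{n_m}|\ge|a_m|+m$. Second, on $[a_m-m,a_m+m]\times S^1$ the maps $u_{n_m}(s_{n_m}+s,t)$ and $u^i_{n_m}(s_{n_m}+s,t)$, $i\in S$, are within $1/m$ of $v$ and $\zeta_i$ respectively, in the $C^m$ distance. Then $(R_{n_m},s_{n_m}+a_m)$ is a window. In it, the spheres $u^i_{n_m}$ still converge to $\zeta_i$, and the spheres $u_{n_m}$ converge to $\zeta$. So $S\cup\{l\}$ rests in this window, contrary to the choice of $S$.
\end{proof}

\begin{lemma}\label{lem3}
Let $v$ be a limit of $W$. Then $\hat v^{-1}(\Gamma)$ is finite, each of its points has positive local intersection index, and
$$\sum_c\lambda_c\,(\hat v\cdot\Gamma_c)\le E .$$
\end{lemma}

\begin{proof}
The map $\xi(s,t):=(\varphi^t)^{-1}(v(s,t))$, defined on $\R^2$, satisfies $\partial_s\xi+J_t(\xi)\partial_t\xi=0$, where $J_t=(\varphi^t)^*J$. We have $\hat v(s,t)\in\Gamma$ exactly when $\xi(s,t)=x_i$ for some $i\notin S$. By Lemma \ref{lem2}, $\xi$ is not identically equal to such a point. The similarity principle \cite[Theorem 2.3.5]{MS} then shows that the solutions of $\xi=x_i$ are isolated and have positive index. Lemma \ref{lem2} gives the finiteness.

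By (\ref{eq3}) and (\ref{eq4}), it remains to prove that
\begin{equation}\label{eq5}
\int_{\hat v^{-1}(\mathring V_c)}\hat v^*\omega_H=\lambda_c\,(\hat v\cdot\Gamma_c).
\end{equation}
The field $\partial_t+X_H$ is tangent to $\partial V_c$, so $\omega_H$ pulls back to zero on $\partial V_c$. Take a collar $\partial V_c\times[0,1)$ in $V_c$. For small $\epsilon>0$, choose a smooth function $h_\epsilon$ which vanishes near $0$ and satisfies $0\le h'_\epsilon\le2$ and $h_\epsilon(\rho)=\rho$ for $\rho\ge\epsilon$. Define $r_\epsilon:V_c\to V_c$ by $r_\epsilon(q,\rho)=(q,h_\epsilon(\rho))$ on the collar, and by the identity elsewhere.

The form $\theta_\epsilon:=r_\epsilon^*\omega_H$ is closed and has compact support in $\mathring V_c$. Since $r_\epsilon$ is homotopic to the identity relative to $\partial V_c$, the integral of $\theta_\epsilon$ over a meridian disk $\{0\}\times B_i$ is $\lambda_c$. Thus its class in $H^2_c(\mathring V_c)\cong\R$ is Poincar\'e dual to $\lambda_c\Gamma_c$. By Lemma \ref{lem2}, the map $\hat v:\hat v^{-1}(\mathring V_c)\to\mathring V_c$ is proper. Therefore
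$$\int\hat v^*\theta_\epsilon=\lambda_c\,(\hat v\cdot\Gamma_c).$$
As $\epsilon\to0$, the forms $\theta_\epsilon$ stay uniformly bounded and converge pointwise to $\omega_H$ on $\mathring V_c$. Since $\hat v^{-1}(V_c)$ is compact, dominated convergence gives (\ref{eq5}).
\end{proof}

Define $\pi_n:Y\to\hS$ by $\pi_n(t,p):=(g^{R_n}_{(s_n,t)})^{-1}(p)$. In other words, $\pi_n(t,p)=u(-\infty)$ for the unique $u\in\M_{R_n}$ with $u(s_n,t)=p$.

\begin{lemma}\label{lem4}
We have $\lambda_c\le E$ for every cycle $c$ outside $S$. Moreover, the following holds for all large $n$. If $q\in\Gamma_c$ and $q'\in\Gamma_{c'}$ are distinct and $\pi_n(q)=\pi_n(q')$, then $\lambda_c+\lambda_{c'}\le E$.
\end{lemma}

\begin{proof}
Take $i\in c$. By Lemma \ref{lem1}, there are $u_n\in\M_{R_n}$ with $u_n(s_n,0)=x_i$. A limit $v$ of these spheres satisfies $\hat v(0,0)\in\Gamma_c$. So $\lambda_c\le E$ by Lemma \ref{lem3}.

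Suppose that the second statement fails. Then there are cycles $c,c'$ with $\lambda_c+\lambda_{c'}>E$ and, along a subsequence, distinct points $(t_n,p_n)\in\Gamma_c$ and $(t'_n,p'_n)\in\Gamma_{c'}$ with the same image under $\pi_n$. Thus a single sphere $u_n\in\M_{R_n}$ satisfies
$$u_n(s_n,t_n)=p_n,\qquad u_n(s_n,t'_n)=p'_n .$$
In particular $t_n\ne t_n'$. We may assume that $t_n\to t_*$, that $t'_n\to t'_*$, and that $v_n:=u_n(s_n+\cdot,\cdot)$ converges to a limit $v$. Then $\hat v(0,t_*)\in\Gamma_c$ and $\hat v(0,t'_*)\in\Gamma_{c'}$. If $t_*\ne t'_*$, this contradicts Lemma \ref{lem3}.

If $t_*=t'_*$, then $c=c'$. Choose a small closed disk $U$ around $(0,t_*)$ which contains no other point of $\hat v^{-1}(\Gamma)$. For large $n$, the map $\hat v_n$ misses $\Gamma_c$ on $\partial U$, and its intersection number with $\Gamma_c$ on $U$ equals that of $\hat v$. On $U$, the map $v_n$ solves the equation in (\ref{eq3}). So its intersections with $\Gamma_c$ there are isolated and positive, as in Lemma \ref{lem3}. There are at least two of them. Hence $\hat v\cdot\Gamma_c\ge2$, and Lemma \ref{lem3} gives $2\lambda_c\le E$, again a contradiction.
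\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We deform the braid $\gamma_i(t)=\varphi^t(x_i)$ in three steps. We keep the conditions $\gamma_i(1)=\gamma_{\sigma(i)}(0)$, but for the moment we let the starting points move.

For $i\in S$, both $\gamma_i$ and $\zeta_i$ are sections of the disk bundle $\cup_t\{t\}\times\varphi^t(B_i)$ over $S^1$. We first deform $\gamma_i$ to $\zeta_i$ through such sections, which do not meet the other strands. Next we fix a large $n$ and deform each $\zeta_i$ to the nearby loop $u^i_n(s_n,\cdot)$. Finally we apply $(g^{R_n}_{(s,t)})^{-1}$ to all the strands at time $t$, and let $s$ increase from $-\infty$ to $s_n$. By Lemma \ref{lem1}, this is a deformation through braids in $\oS$.

At the end, the strand $i\in S$ is the constant $u^i_n(-\infty)$, and the other strands parametrize $\pi_n|_\Gamma$. By Lemma \ref{lem4}, the resulting braid has load at most $E$.

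Denote the whole deformation by $\gamma^\tau$, $\tau\in[0,1]$. Choose an isotopy $f_\tau$ of $\oS$, starting at the identity, with $f_\tau(x_i)=\gamma_i^\tau(0)$. Then $f_\tau^{-1}\circ\gamma^\tau$ is a homotopy of braids based at $\bx$. Applying a homeomorphism does not change the load. So $f_1^{-1}\circ\gamma^1$ represents $b$ and has load at most $E<w(b)$. This is the required contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm3} and \ref{thm1}}\label{sec4}

We first factor a braid into two elementary motions, and then realize them by Hamiltonian flows. We use the theorem of Fadell and Neuwirth \cite{FN} that forgetting points is a fibration of ordered configuration spaces.

A \textbf{shift} is a path of configurations of the following kind. Each point either stays fixed or runs once along an arc, which may be closed. These arcs have disjoint interiors and fit together end to end into disjoint smooth embedded arcs and circles, which avoid the fixed points. We call these the \textbf{tracks} of the shift. So each point on a track advances to the place of the next one, and the far end of an arc track is vacant at the start.

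\begin{lemma}\label{lem5}
Let $M$ be a surface without boundary. Let $\gamma$ be a path of ordered configurations in $M$ from $(p_1,\dots,p_m)$ to $(q_1,\dots,q_m)$, where $q_j\notin\{p_1,\dots,p_j\}$ for every $j$. Then $\gamma$ is homotopic, with fixed endpoints, to a shift whose tracks are arcs.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. After forgetting the last point, $\gamma$ is homotopic to a shift along arcs. The point $q_m$ differs from all the other points $p_j,q_j$. The point $p_m$ either differs from them too, or is the far end of a track. After a small isotopy, the tracks avoid $q_m$, and they avoid $p_m$ except in the latter case. Disjoint arcs do not separate a connected surface. So we can add an arc from $p_m$ to $q_m$, as a new track or as the continuation of an old one. Call the resulting shift $P$.

By the fibration theorem, $\gamma$ is homotopic to $P\cdot\ell$, where $\ell$ is a loop in which only $q_m$ moves. We may take $\ell$ to avoid all the $p_j$. Let $f_\tau$ be an isotopy which drags $q_m$ along $\ell$ and fixes all the other points $p_j,q_j$. The square $(\tau,t)\mapsto f_\tau(P(t))$ shows that $P\cdot\ell$ is homotopic to $f_1\circ P$, which is a shift along arcs.
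\end{proof}

\paragraph{Arbitrary areas}
We call $\lambda_i$ the \textbf{weight} of the $i$th strand. In the next lemma, the strands which use a given track all have the same weight, and this is called the weight of the track.

\begin{lemma}\label{lem6}
Let $\gamma$ be a braid of load at most $E$ in a surface $M$ without boundary, not necessarily connected. Then there are a $\sigma$-invariant set of indices $I$, distinct points $y_i\notin\bx$ for $i\in I$, and shifts $P,Q$ with $\gamma\simeq P\cdot Q$, such that:
\begin{enumerate}
\item The tracks of $P$ are arcs from $x_i$ to $y_i$, $i\in I$. The tracks of $Q$ are arcs from $y_i$ to $x_{\sigma(i)}$, $i\in I$, together with some circles. No point $x_j$ or $y_j$ is interior to one of the arcs.
\item Every track has weight at most $E$. If a track of $P$ meets a track of $Q$, then the sum of their weights is at most $E$. In particular, $2\lambda_i\le E$ for $i\in I$.
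\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of strands. If $\gamma_i$ is constant, we apply the induction hypothesis to the other strands in $M-\{x_i\}$. So assume that all strands are moving. Let $a$ be the largest weight and $a'$ the smallest. Then $a\le E$.

Suppose that $a+a'>E$. By Definition \ref{def1}, the strands of a cycle of weight $a$ form a simple closed curve $C$ which is disjoint from the other strands. A small perturbation makes $C$ smooth. We apply the induction hypothesis to the other strands in $M-C$, and add $C$ to the tracks of $Q$.

Suppose that $a+a'\le E$. Choose a cycle $c$ of weight $a'$, and let $\bx'$ consist of the $x_j$ with $j\notin c$. The induction hypothesis gives shifts $P',Q'$ for the strands outside $c$. After a small isotopy fixing $\bx'$, their tracks avoid the $x_i$ with $i\in c$. For $i\in c$, choose $y_i$ close to $x_{\sigma(i)}$ and join it to $x_{\sigma(i)}$ by a short arc. Adding these arcs to $Q'$ defines $Q$. Extend $P'$ by keeping the new points $y_i$ fixed.

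The path $\gamma\cdot Q^{-1}\cdot(P')^{-1}$ becomes null-homotopic when the strands of $c$ are forgotten. It is therefore homotopic to a path in which $\bx'$ is fixed and the points $x_i$, $i\in c$, travel to $y_i$ in $M-\bx'$. Each track of $P'$ is an arc which meets $\bx'$ only at its initial point, and it can be shrunk towards that point by an ambient isotopy. So we can push this path off the tracks of $P'$. Now apply Lemma \ref{lem5} in the complement of $\bx'$ and of these tracks. It gives disjoint arcs from $x_i$ to $y_i$, $i\in c$. Adding them to $P'$ defines a shift $P$ with $\gamma\simeq P\cdot Q$. All the new tracks have weight $a'$, and all tracks have weight at most $a$. So the second property is preserved.
\end{proof}

\begin{lemma}\label{lem7}
Let $C\subset\oS$ be a smooth oriented circle. Let $D_1,\dots,D_m\subset\oS$ be disjoint closed disks of area $a$, each crossed once by $C$, in this cyclic order. Let $N$ be a neighborhood of $C\cup D_1\cup\dots\cup D_m$, and let $\epsilon>0$. Then there are a function $0\le F\le1$ supported in $N$ and a time $h<a+\epsilon$ such that the flow of $F$ carries each $D_j$ to the next disk in time $h$. Up to homotopy, the motion is the shift along $C$.
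\end{lemma}

\begin{proof}
A thin regular neighborhood of the union is an annulus in $N$ of area $mh$, where $a<h<a+\epsilon$. As a model, take $(\R/m\Z)\times[0,h]$ with the form $du\wedge dv$, its middle circle, and the integer translates of a convex disk of area $a$ centered in $(0,1)\times(0,h)$. There is an orientation preserving diffeomorphism from the model to the annulus which matches the oriented circles and the disks. Moser's argument deforms it to an area preserving one, through maps which still match the disks. Choose $F=F(v)$ with values in $[0,1]$, equal to zero near the boundary and to $v/h$ on a band containing the disks. In time $h$, its flow translates this band by $1$.
\end{proof}

\begin{lemma}\label{lem8}
If $A>\sum_i\lambda_i+\sum_{i:\,2\lambda_i\le w(b)}\lambda_i$, then $|b|_{\uL}\le w(b)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem6} with $E=w(b)$. Around each point $z=x_i$ or $z=y_i$, choose a tiny disk $D_z$ which meets only the tracks through $z$, each in a single arc. By the assumption on $A$, there is a compactly supported isotopy of $\oS$, fixing $\bx$, which carries $D_{x_i}$ to $B_i$ and $D_{y_i}$ to a disk of area $\lambda_i$. Apply it to all the disks and tracks. This does not change the class of $P\cdot Q$.

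For each track $X$, choose a neighborhood $N_X$ of the union of $X$ and its disks. We require that $N_X$ misses the other disks, and that disjoint tracks have disjoint neighborhoods. If $X$ is an arc, close it up in $N_X$ by a parallel return arc. Let $a_X$ be the weight of $X$. Lemma \ref{lem7} gives a function $F_X$ supported in $N_X$ and a time $h_X<a_X+\epsilon$. For an arc, the flow exchanges its two disks, and the first disk travels along $X$. Thus running the flows of $P$, and afterwards those of $Q$, permutes the $B_i$ with braid type $b$.

Now put $T=E+2\epsilon$. Run $F_X$ during $[0,h_X]$ if $X$ belongs to $P$, and during $[T-h_X,T]$ if $X$ belongs to $Q$. If a track $X$ of $P$ meets a track $X'$ of $Q$, then $h_X+h_{X'}<T$, so the first flow stops before the second starts. All other pairs of flows have disjoint supports and commute. Hence the endpoint and the braid type are unchanged. At each time, the active functions have disjoint supports, so their sum takes values in $[0,1]$. After reparametrizing time, we obtain a smooth Hamiltonian of norm at most $E+2\epsilon$.
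\end{proof}

\paragraph{Equal areas}
Now let $\lambda_i=\lambda$ for all $i$. In this case a single vacant place is enough. Fix $y\in\oS-\cup_iB_i$ and let $Z:=\{x_1,\dots,x_k,y\}$.

\begin{lemma}\label{lem9}
Every $b\in\mathcal{B}_k(\Sigma)$ is represented by a product $P\cdot Q$ of two shifts such that the intermediate configuration is a subset of $Z$, each shift has a single track, both tracks are arcs, and the track of $P$ contains $Z$.
\end{lemma}

\begin{proof}
Regard $\sigma$ as a permutation of $Z$ fixing $y$. We claim that $\sigma=c_2\circ c_1$, where $c_1$ is a $(k+1)$-cycle and $c_2$ is a cycle of length $k+1$ or $k$. Every even permutation of $n\ge2$ letters is a product of two $n$-cycles \cite{Be}, and this settles the even case. If $\sigma$ is odd, choose $p$ with $\sigma(p)\neq p$, and let $\tau$ be the transposition of $p$ and $\sigma^{-1}(p)$. Then $\sigma\circ\tau$ is even and fixes $p$. So $\sigma\circ\tau=c_2\circ c'$ for two $k$-cycles on $Z-\{p\}$, and $c_1:=c'\circ\tau$ is a $(k+1)$-cycle.

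Put $z_j:=c_1^{j+1}(y)$ for $0\le j\le k$. Then $z_k=y$ and $c_2(z_0)=y$. Choose an arc which passes through $y,c_2(y),c_2^2(y),\dots,z_0$ in this order and contains no other point of $Z$. Let $Q$ be the shift along it, from $Z-\{z_0\}$ to $Z-\{y\}$. If $\gamma$ represents $b$, then the path $\gamma\cdot Q^{-1}$ carries $z_{j-1}$ to $z_j$ for $1\le j\le k$. By Lemma \ref{lem5}, it is homotopic to a shift $P$ along a single arc through $z_0,\dots,z_k$.
\end{proof}

When $A=(k+1)\lambda$, there is no room for $k+1$ disjoint closed disks of area $\lambda$. To include this case, we work with degenerate area forms. Let $\mathcal{D}=\{D_i(t)\}_{t\in[0,1]}$ be a smooth isotopy of $k$ disjoint closed disks in $\oS$, with boundaries parametrized by $e_i(t,\theta)$. Let $\nu$ be a $2$-form for which the area of each $D_i(t)$ is independent of $t$. Then $\nu(\partial_te_i,\partial_\theta e_i)\,d\theta$ has a primitive $h_{i,t}$ on the circle. Define
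$$\ell_\nu(\mathcal{D}):=\int_0^1\max_i\,(\max h_{i,t}-\min h_{i,t})\,dt .$$
This quantity is a convex function of $\nu$.

If $\nu$ is an area form, then for each $\epsilon>0$ the motion of the disks is induced by a Hamiltonian on $(\Sigma,\nu)$ of norm at most $\ell_\nu(\mathcal{D})+\epsilon$. Indeed, choose the primitives smoothly in $t$ with $-\epsilon\le\min h_{i,t}\le0$, and extend them to disjoint collars of the circles using cut-off functions. Along each circle, the Hamiltonian vector field differs from $\partial_te_i$ by a tangent vector.

\begin{lemma}\label{lem10}
Let $K\subset\oS$ be a finite union of disjoint closed disks, and let $\nu\ge0$ be a smooth $2$-form supported in $K$ with total area $A$. Let $\mathcal{D}$ be an isotopy from the $B_i$ to the $B_{\sigma(i)}$ which traces the braid type $b$. Suppose that, at every time, each $D_i(t)$ has $\nu$-area $\lambda$ and no component of $\Sigma-\cup_i\partial D_i(t)$ is contained in $K$. Then $|b|_{\uL}\le\ell_\nu(\mathcal{D})$.
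\end{lemma}

\begin{proof}
We may assume that $\mathcal{D}$ is stationary near $t=0,1$. Fix $\kappa>0$ with $\kappa A<\min\{\lambda,A-k\lambda\}$. We first construct area forms $\mu_t=\kappa\omega+\rho_t$, $t\in\R/\Z$, of total area $A$, such that $\rho_t\ge0$ has compact support in $\oS-K$ and each $D_i(t)$ has $\mu_t$-area $\lambda$. Locally in $t$, it suffices to put a suitable multiple of a bump form in each of the $k+1$ regions. The conditions are convex, so a partition of unity in $t$ completes the construction.

The surface $\oS-K$ is connected. Hence $\mu_t-\mu_0=d\alpha_t$ for a smooth family of $1$-forms with compact support in $\oS-K$ and with $\alpha_0=\alpha_1=0$. Moser's argument gives diffeomorphisms $f_{t,r}$, for $(t,r)\in[0,1]^2$, supported in $\oS-K$ and such that
$$f_{t,r}^*\mu_0=(1-r)\mu_0+r\mu_t,\qquad f_{t,0}=f_{0,r}=f_{1,r}=id .$$
The isotopy $\mathcal{D}'=\{f_{t,1}(D_i(t))\}$ still traces $b$. Its disks have area $\lambda$ for both $\mu_0$ and $\nu$, and $\ell_\nu(\mathcal{D}')=\ell_\nu(\mathcal{D})$.

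For $0<\delta<1$, the form $\omega_\delta:=(1-\delta)\nu+\delta\mu_0$ is an area form. It gives each component of $\Sigma-\uL$ the same area as $\omega$ does. By Moser's argument, it is carried to $\omega$ by a diffeomorphism which is isotopic to the identity through maps preserving each $B_i$. So $\omega_\delta$ and $\omega$ define the same norm on braid types. Therefore
$$|b|_{\uL}\le\ell_{\omega_\delta}(\mathcal{D}')\le(1-\delta)\,\ell_\nu(\mathcal{D})+\delta\,\ell_{\mu_0}(\mathcal{D}').$$
Since $\mathcal{D}'$ does not depend on $\delta$, we can let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem11}
If all the disks have area $\lambda$ and $A\ge(k+1)\lambda$, then $|b|_{\uL}\le2\lambda$ for every $b$.
\end{lemma}

\begin{proof}
Take $P$ and $Q$ from Lemma \ref{lem9}. Thicken their tracks to thin orientation preserving embedded strips
$$\psi_l:[-1,m_l+1]\times[-1,1]\to\oS,\qquad l=1,2,$$
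with coordinates $(u,v)$, where $m_1=k$. We arrange that the track is $\psi_l([0,m_l]\times\{0\})$ and that the points of $Z$ in the strip are the $\psi_l(j,0)$, $0\le j\le m_l$. After changing $\psi_2$ by an isotopy fixing $Z$, the map $\psi_1^{-1}\circ\psi_2$ is a translation near each of these points.

Choose a small $0<r<1/4$ and a smooth function $\beta\ge0$ supported in $(-r/2,r/2)$ with integral $1$. For $z=\psi_1(j,0)\in Z$, let $K_z$ be the coordinate disk of radius $r$ around $z$, and put
$$\nu:=\lambda\,\beta(u-j)\beta(v)\,du\wedge dv\quad\text{on }K_z .$$
For small $r$, each $K_z$ either misses the second strip or has the same description in it. Also $K_{x_i}\subset\mathring B_i$, and $K_y$ misses all the $B_i$. Put the remaining area $A-(k+1)\lambda\ge0$ of $\nu$ in one more small disk $K_*$, disjoint from the strips and from the $B_i$. Let $K$ be the union of these $k+2$ disks.

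Fix $0<\epsilon<1/(4k)$. In the strip $\psi_l$, consider the squares
$$D_j(t):=\big[\,j+t-\tfrac12+j\epsilon,\ j+t+\tfrac12+j\epsilon\,\big]\times\big[-\tfrac12,\tfrac12\,\big],\qquad0\le j<m_l,\quad t\in[0,1],$$
with slightly rounded corners. They are disjoint. On the region which they sweep, $\nu$ is $1$-periodic in $u$, so each square has $\nu$-area $\lambda$ at all times. If a point $z\in Z$ is not on the track, we add a stationary disk slightly larger than $K_z$. On $\partial D_j(t)$, only the vertical sides can meet the support of $\nu$. The primitive $h_{j,t}$ increases by $\lambda\beta(t-\frac12+j\epsilon)$ along one of them and decreases by the same amount along the other. So this isotopy has
$$\ell_\nu=\lambda\int_0^1\max_j\beta\big(t-\tfrac12+j\epsilon\big)\,dt,$$
which tends to $\lambda$ as $\epsilon\to0$.

Call a system of disjoint disks \emph{parked} if each disk contains one $K_z$, $z\in Z$, in its interior and misses the rest of $K$. The system $\{B_i\}$ is parked, and so are the initial and final systems of the two isotopies above. Two parked systems which contain the same $K_z$ are isotopic through parked systems: shrink each disk to a thin neighborhood of its $K_z$. Such an isotopy has $\ell_\nu=0$.

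Joining the pieces in this way gives an isotopy $\mathcal{D}$ from the $B_i$ to the $B_{\sigma(i)}$. It traces $P\cdot Q$, as one sees by following the points of $Z$ in the parked stages and the points $\psi_l(j+t,0)$ in the squares. No disk has its interior contained in $K$, and the complement of the disks always contains a neighborhood of $K_*$. Thus Lemma \ref{lem10} applies, and $\ell_\nu(\mathcal{D})\to2\lambda$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2}, it is enough to show that $|b|_{\uL}\le w(b)$. In the first case, the second sum in Lemma \ref{lem8} is empty, so that lemma applies. It also applies in the second case. In the third case, either $w(b)<2\lambda$ and we are in the first case, or $w(b)=2\lambda$ and we use Lemma \ref{lem11}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $b(\varphi,\uL)\ne b(\varphi',\uL)$. Then $b:=b(\varphi'\circ\varphi^{-1},\uL)$ is nontrivial, so each of its representatives has a moving strand. By Theorem \ref{thm2},
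$$d_{Hofer}(\varphi,\varphi')\ge|b|_{\uL}\ge w(b)\ge\lambda_{\min}.$$

For the optimality, assume that $\lambda_1=\lambda_{\min}$. The surface $\oS-\{x_2,\dots,x_k\}$ is not simply connected, so it contains a noncontractible simple loop based at $x_1$. Let $b$ be the braid type in which $x_1$ runs along this loop and the other points stay fixed. Since $\Sigma\ne\mathbb{S}^2$, the configuration spaces of $\oS$ are aspherical \cite{FN}. The exact sequence of the fibration forgetting $x_1$ then shows that $b\ne1$. Hence $w(b)=\lambda_{\min}$, and Theorem \ref{thm3} gives $|b|_{\uL}=\lambda_{\min}$. For any $\epsilon>0$, choose $H$ with $b(H,\uL)=b$ and $|H|_{(1,\infty)}<\lambda_{\min}+\epsilon$. Then $\varphi':=\varphi_H^1\circ\varphi$ has a different braid type from $\varphi$, and $d_{Hofer}(\varphi,\varphi')<\lambda_{\min}+\epsilon$.
\end{proof}

\end{document}
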